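\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Self-similar blowups of the gCLM model for all $a<3/2$]{Asymptotically self-similar finite-time blowups of the generalized Constantin--Lax--Majda model for all $a<3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized Constantin--Lax--Majda model on the real line develops asymptotically self-similar finite-time blowups from $C_c^\infty$ initial data for every $a<3/2$. This was known for $a\le1$ and for $a$ in an unquantified left neighborhood of $3/2$. The profiles for $1<a<3/2$ come from a fixed-point argument based on an Abel transform of the velocity law. The same transform shows that the range is optimal among monotone profiles: an odd blowup profile with $-\Om/X$ bounded and nonincreasing exists if and only if $a<3/2$.
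\end{abstract}
\maketitle

\section{Introduction}

\subsection{Asymptotically self-similar blowups beyond $a=1$}
This paper concerns odd solutions of the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{gclm}
\om_t+au\om_x=u_x\om,\qquad u_x=H\om,\qquad u(0,t)=0,\qquad x\in\R,
\end{equation}
where $H\om(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{\om(y)}{x-y}\dd y$. It is a one-dimensional model of the 3D Euler vorticity equation, in which $a$ weighs advection against vortex stretching. The case $a=0$ is due to Constantin, Lax and Majda \cite{CLM}, the case $a=1$ to De Gregorio \cite{DG}, and the full family to Okamoto, Sakajo and Wunsch \cite{OSW}. A basic question is how large $a$ can be before advection prevents smooth solutions from blowing up.

An exact self-similar blowup is a solution $\om=(T-t)^{-1}\bar\Om(x/(T-t)^\gamma)$. A blowup is \emph{asymptotically self-similar} if
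\begin{equation}\label{ass}
\om(x,t)=\frac1{T-t}\,\Om\Big(\frac{x}{(T-t)^\gamma},t\Big),
\end{equation}
where $\Om(\cdot,t)$ tends to the profile of a nonzero exact self-similar blowup as $t\to T$. It is called expanding if $\gamma<0$.

For $a\le1$, stable self-similar blowup was first obtained near $a=0$ \cite{EJ,EGM,CHH}, near $a=1/2$ \cite{Chen}, and, with computer assistance, at $a=1$ \cite{CHH}. Huang, Qin, Wang and Wei \cite{HQWW} constructed exact profiles for every $a\le1$. Huang and Li \cite[Theorem 1.1]{HL} then proved, by a finite-codimensional stability analysis of these profiles, that for every $a\le1$ some nonzero odd $C_c^\infty$ datum blows up as in \eqref{ass}.

Less is known for $a>1$. The computations in \cite{LSS} indicated global existence for $a\gtrsim1.3$ and were inconclusive for $1<a\lesssim1.3$. Recently, Hou, Qin and Song \cite{HQS} perturbed the explicit solution at $a=3/2$ with profile $-X(1-X^2)_+^{1/2}$ and obtained a stable branch of profiles for $|a-3/2|$ sufficiently small. Nearby smooth data blow up if $a<3/2$ and exist globally if $a>3/2$. For $a\ge2$ they also proved global regularity for a class of odd $C_c^\infty$ data that contains all those with $-\om_0/x$ nonincreasing on $(0,\infty)$. The interval between $a=1$ and their neighborhood of $3/2$ remained open. Our first result covers it.

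\begin{theorem}\label{thm:main}
For every $a<3/2$ there is a nonzero odd $\om_0\in C_c^\infty(\R)$ whose solution of \eqref{gclm} blows up at a finite time $T$ in the asymptotically self-similar form \eqref{ass}. If $1<a<3/2$, then $\om_0$ can be chosen with $-\om_0/x$ nonincreasing on $(0,\infty)$, the limiting profile has compact support, the convergence holds in $H^1(\R)$, and $\gamma\le-a/(3-2a)$.
\end{theorem}

The new range is $1<a<3/2$, and the main difficulty there is to find the profile. The construction in \cite{HQWW} rests on the convexity of $-\bar\Om/X$ in $X^2$. This cannot persist for our profiles, which vanish at the edge of their support to an order less than one. We keep the fixed-point viewpoint of \cite{HQWW} but work with two-sided bounds on a logarithmic derivative. The velocity law factors, classically, into two Abel transforms. The first transform preserves these bounds, and two identities for the second (Lemma \ref{lem:id}) close the estimate when $a\le 3/2$. The same identities give the sign of the blowup rate and the $H^1$ regularity of the profile when $a<3/2$.

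To pass to smooth data we follow the scheme of \cite{HL}: damping from the out-going flow, compactness of the symmetrized nonlocal terms, and a shooting argument. The estimates in \cite{HL} use $\bar\Om_X\in L^\infty$, which fails here, so we give the proof in full.

\subsection{The threshold $a=3/2$}
Exact self-similar blowups correspond to solutions of the profile equation
\begin{equation}\label{profile}
(c_lX+aU)\Om_X=(c_\om+U_X)\Om,\qquad U_X=H\Om,\qquad U(0)=0,
\end{equation}
with $c_\om<0$. We call a nonzero odd solution $\Om$ a \emph{monotone profile} if $-\Om/X$ is bounded and nonincreasing on $(0,\infty)$, and $\Om\in L^{\ell_1}(\R)$, $\Om_X\in L^{\ell_2}(\R)$ for some $\ell_1,\ell_2\in(1,\infty)$. The profiles of \cite[Theorem 2.1]{HQWW}, which exist for all $a\le1$ with $c_\om=-1$, are monotone. So are ours. Within this class the range of Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:sharp}
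Equation \eqref{profile} has a monotone profile with $c_\om<0$ if and only if $a<3/2$.
\end{theorem}

No compactness of the support, convexity, or closeness to a known solution is assumed. Thus the threshold that \cite{HQS} detected along a local branch is the threshold for the whole class.

Two things are not proved here. Theorem \ref{thm:sharp} does not exclude other kinds of singularities for $a\ge3/2$, and global regularity for $3/2\le a<2$ remains open even for monotone data. Also, as in \cite{HL}, our stability result has finite codimension, whereas \cite{HQS} proves full stability near $a=3/2$ in a class of odd perturbations.

\subsection{Organization of the paper}
Section \ref{sec:profiles} introduces the rescaled equation and its Abel transform, and constructs the profiles. Section \ref{sec:stab} contains the stability analysis and the proof of Theorem \ref{thm:main}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:non}. Appendix \ref{app:aux} contains two auxiliary lemmas, and Appendix \ref{app:prof} proves two lemmas on the regularity of profiles.

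\section{Dynamic rescaling formulation and exact self-similar blowups}\label{sec:profiles}

From now on $a>1$, and
\begin{equation}\label{bN}
b:=\frac{a-1}2,\qquad N:=\frac1{2(a-1)},\qquad\text{so that}\quad a=1+2b,\quad bN=\frac14 .
\end{equation}
Note that $N>1$ exactly when $a<3/2$.

\subsection{Dynamic rescaling formulation}
Set $\om(x,t)=C_\om^{-1}\Om(C_lx,\tau)$, where
\[
C_\om=\exp\int_0^\tau c_\om,\qquad C_l=\exp\int_0^\tau c_l,\qquad t=\int_0^\tau C_\om .
\]
Then \eqref{gclm} becomes $\Om_\tau+(c_lX+aU)\Om_X=(c_\om+U_X)\Om$, whose steady states solve \eqref{profile}. A steady state with $c_\om<0$ gives an exact self-similar blowup with profile $\Om/|c_\om|$ and $\gamma=-c_l/c_\om$. If $(\Om,c_l,c_\om)$ is a steady state, so is $(\alpha\Om(\beta\,\cdot),\alpha c_l,\alpha c_\om)$ for $\alpha,\beta>0$.

We consider odd $\Om$ supported in $[-1,1]$ with $\Om_X(0)=-1$. As in \cite{HL,HQS}, we preserve these conditions by choosing
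\begin{equation}\label{norm}
c_l=-aU(1),\qquad c_\om=c_l+(a-1)U_X(0).
\end{equation}
The rescaled equation is then
\begin{equation}\label{resc}
\Om_\tau=-aW[\Om]\,\Om_X+S[\Om]\,\Om,\qquad W[\Om]:=U-XU(1),\quad S[\Om]:=W_X+(a-1)W_X(0).
\end{equation}
In physical terms, $C_l^{-1}$ is the position of the particle that starts at $x=1$ and moves with velocity $au$, and $C_\om^{-1}=-C_l^{-1}\om_x(0,t)$.

We use the standard local theory of \eqref{gclm}. Odd $C_c^\infty$ data have unique smooth local solutions, which depend continuously on the data in each $H^m$. These solutions continue while $\|\om\|_{L^\infty}+\|u_x\|_{L^\infty}$ stays bounded, because $\frac{\mathrm d}{\mathrm dt}\|\om\|_{H^m}\lesssim(\|\om\|_{L^\infty}+\|u_x\|_{L^\infty})\|\om\|_{H^m}$. In particular, a smooth solution of \eqref{resc} continues while its $H^1$ norm stays bounded.

\subsection{An Abel transform of the steady state equation}
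Write $s=X^2$. We call $f\in C[0,1]$ \emph{admissible} if $f(1)=0$ and
\begin{equation}\label{fp}
f(s)=\exp\Big(-\int_0^s\frac{p(z)}{1-z}\dd z\Big),\qquad 0\le s<1,
\end{equation}
for a bounded measurable $p\ge0$. We extend $f$ by zero and set $\Om=-Xf(X^2)$. Define
\[
A(z):=\frac1\pi\int_z^\infty\frac{f(s)}{\sqrt{s-z}}\dd s,\qquad D:=-A',\qquad E(z):=\frac{A(z)}{1-z},\qquad q(s):=\frac{U(X)}X .
\]

\begin{lemma}\label{lem:abel}
If $f$ is admissible, then $D$ and $E$ are positive, continuous and integrable on $[0,1)$, and
\begin{equation}\label{n}
D=nE,\qquad n(z)=\frac12+\frac{\int_z^1p(s)f(s)(s-z)^{-1/2}\dd s}{\int_z^1f(s)(s-z)^{-1/2}\dd s}.
\end{equation}
Moreover, for $0<s\le1$,
\begin{equation}\label{q}
q(s)=\int_0^1\frac{A(ts)}{2\sqrt{1-t}}\dd t=A(0)-\int_0^sD(z)\sqrt{1-z/s}\dd z .
\end{equation}
\end{lemma}

\begin{proof}
A change of variables gives
\begin{equation}\label{Ascaled}
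A(z)=\frac{\sqrt{1-z}}\pi\int_0^1\frac{f(1-t(1-z))}{\sqrt{1-t}}\dd t .
\end{equation}
Differentiating and using $(1-s)f'=-pf$ yields \eqref{n}. Also $E\le\frac2\pi(1-z)^{-1/2}$. Since $\Om$ is odd,
\[
U(X)=\frac1{2\pi}\int_0^\infty f(y)\ln\left|\frac{\sqrt s+\sqrt y}{\sqrt s-\sqrt y}\right|\dd y,
\qquad
\ln\left|\frac{\sqrt s+\sqrt y}{\sqrt s-\sqrt y}\right|=\int_0^{\min(s,y)}\frac{\dd z}{\sqrt{(s-z)(y-z)}} .
\]
Tonelli's theorem gives the first formula in \eqref{q}, and an integration by parts gives the second.
\end{proof}

Fix $s\in(0,1)$ and put $R=\sqrt{1-z}$ and $r=\sqrt{(1-z/s)_+}$. For $z<s$ we have
\[
z=s(1-r^2),\qquad R^2=(1-s)+sr^2 .
\]
For a function $\phi(z)$, define the positive linear functionals
\begin{gather*}
G[\phi]=\int_0^1\phi\,(1-r^2)\dd r,\qquad M[\phi]=\int_0^1\phi\,2r^2\dd r,\qquad K[\phi]=\int_0^1\phi\,\frac{R-r}{1-s}\dd z,\\
G_1[\phi]=G\Big[\frac{1-s}{R^2}\phi\Big],\qquad G_2[\phi]=G\Big[\frac{sr^2}{R^2}\phi\Big],\qquad I[\phi]=\int_0^1\phi R\dd z .
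\end{gather*}
In integrals with respect to $r$, the function $\phi$ is evaluated at $z=s(1-r^2)$. All these functionals except $I$ depend on $s$. They satisfy
\begin{equation}\label{split}
G=G_1+G_2,\qquad I=sM+(1-s)K .
\end{equation}
By \eqref{q},
\begin{equation}\label{GMK}
G[D]=-q'(s),\qquad M[D]=\frac{q(0)-q(s)}s,\qquad K[D]=\frac{q(s)-q(1)}{1-s},
\end{equation}
and $q(1)=\frac12I[E]$, $q(0)-q(1)=I[D]$. It follows that
\[
W=X(1-s)K[D],\qquad W_X=(1-s)K[D]-2sG[D],\qquad W_X(0)=(1-s)K[D]+sM[D].
\]
Since $X\Om_X/\Om=1-2sp/(1-s)$, the function $\Om$ is a steady state of \eqref{resc} if and only if
\begin{equation}\label{steady}
a\,K[D]\,p(s)=G[D]-bM[D]\qquad\text{for a.e. }s\in(0,1).
\end{equation}
The rates \eqref{norm} become
\begin{equation}\label{rates}
c_l=-\frac a2I[E],\qquad c_\om=-2b\,I[NE-D].
\end{equation}

Both of our theorems rest on the following identities.

\begin{lemma}\label{lem:id}
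Let $f$ be admissible, and set $Z:=2K[D]+K[E]$. Then, for every $s\in(0,1)$,
\begin{equation}\label{id1}
Z=2G[E]+M[E],\qquad M[E]=G[E]+2G_2[D-E].
\end{equation}
Consequently,
\begin{align}
G[D]-bM[D]&=\tfrac14Z+G_1[D-E]+bM[NE-D],\label{id2}\\
\tfrac a2K[D]&=\tfrac14Z-bK[NE-D].\label{id3}
\end{align}
\end{lemma}

\begin{proof}
Since $A=R^2E$, integration by parts gives
\[
\int_0^1DR\dd z=A(0)-\frac12\int_0^1ER\dd z,\qquad \int_0^sDr\dd z=A(0)-\int_0^s\frac{ER^2}{2sr}\dd z .
\]
Hence
\[
(1-s)Z=\int_0^sE\,\frac{R^2-sr^2}{sr}\dd z=2(1-s)\int_0^1E\dd r,
\]
which is the first identity in \eqref{id1}. Next, $D-E=-R^2E'$ and $\partial_rE=-2srE'$, so
\[
2G_2[D-E]=\int_0^1r(1-r^2)\,\partial_rE\dd r=\int_0^1(3r^2-1)E\dd r=M[E]-G[E].
\]
By \eqref{id1},
\[
G[D]=G[E]+G_1[D-E]+\tfrac12(M[E]-G[E])=\tfrac14Z+G_1[D-E]+\tfrac14M[E].
\]
This gives \eqref{id2}, because $bN=1/4$. Identity \eqref{id3} follows from \eqref{bN} and the definition of $Z$.
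\end{proof}

\subsection{Existence of the steady state solutions}

\begin{theorem}\label{thm:exist}
Let $1<a<3/2$. Then \eqref{resc} has a steady state $\bar\Om=-X\bar f(X^2)$, where $\bar f$ is admissible, $p\in C[0,1]$, and
\[
\tfrac12\le p\le N-\tfrac12,\qquad \tfrac12<p(1)<\tfrac1a .
\]
Its rates satisfy $\bar c_\om<0$ and $\bar c_l\le\frac a{3-2a}\,\bar c_\om$.
\end{theorem}

\begin{proof}
Let $\mathbb D$ be the set of $f\in C[0,1]$ with $f(0)=1$ such that $f/(1-s)^{1/2}$ is nonincreasing and $f/(1-s)^{N-1/2}$ is nondecreasing on $[0,1)$. Equivalently, $f$ is admissible and $\frac12\le p\le N-\frac12$. This set is nonempty, closed and convex. It is compact because $|f'|\le N(1-s)^{-1/2}$. For $f\in\mathbb D$, \eqref{n} and \eqref{Ascaled} give
\begin{equation}\label{EDN}
E\le D\le NE,\qquad E\le\tfrac12 .
\end{equation}
Thus $G[D]$ and $M[D]$ extend to positive continuous functions of $s\in[0,1]$. So does $K[D]$, which by \eqref{GMK} is the mean of $G[D]$ over $[s,1]$. Define
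\[
\tilde p:=\frac{G[D]-bM[D]}{aK[D]}\in C[0,1],
\]
and let $\mathcal T(f)$ be given by \eqref{fp} with $\tilde p$ in place of $p$.

\emph{Step 1: $\mathcal T$ maps $\mathbb D$ into itself.} Subtracting \eqref{id3} from \eqref{id2} and using \eqref{EDN}, we get
\begin{equation}\label{lower}
aK[D]\,\big(\tilde p-\tfrac12\big)=G_1[D-E]+bM[NE-D]+bK[NE-D]\ge0 .
\end{equation}
For the upper bound, \eqref{id1} and $D\ge E$ give $M[E]\ge G[E]$, and hence $G[E]\le Z/3\le M[E]$. Also $Z/3\le K[D]$. Since $N-b=a(N-\frac12)>0$,
\begin{equation}\label{upper}
G[D]-bM[D]\le NG[E]-bM[E]\le(N-b)\tfrac13Z\le a\big(N-\tfrac12\big)K[D].
\end{equation}
Hence $\frac12\le\tilde p\le N-\frac12$.

\emph{Step 2: $\mathcal T$ is continuous.} Let $f_j\to f$ in $\mathbb D$. Then $A_j\to A$ uniformly, so by \eqref{EDN} the $D_j$ converge to $D$ weakly-$*$ in $L^\infty$. For each $s\in(0,1)$, the functionals $G,M,K$ have integrable kernels in $z$. Therefore $\tilde p_j\to\tilde p$ pointwise and boundedly. It follows that $\mathcal T(f_j)\to\mathcal T(f)$ pointwise, and hence uniformly by compactness. Schauder's theorem gives a fixed point $\bar f$. It satisfies $p=\tilde p$, which is \eqref{steady}.

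\emph{Step 3: strict inequalities.} By \eqref{rates} and \eqref{EDN}, $\bar c_\om\le0$, with equality only if $D=NE$. In that case $p\equiv N-\frac12$ by \eqref{n}. But then $K[D]=\frac N{2N+1}Z>Z/3$, so \eqref{upper} is strict, a contradiction. Hence $\bar c_\om<0$.

As $s\to1$ we have $M[NE-D]\to I[NE-D]>0$, so \eqref{lower} gives $p(1)>\frac12$. At $s=1$ we have $K[D]=G[D]$, so \eqref{steady} gives $ap(1)<1$. Finally,
\[
|\bar c_\om|\le2b(N-1)I[E]=\frac{3-2a}{a}\,|\bar c_l| .\qedhere
\]
\end{proof}

At $a=3/2$ the set $\mathbb D$ shrinks to the single function $\sqrt{1-s}$, which gives the explicit profile used in \cite{HQS}.

\subsection{Further properties of the steady state solutions}
Write $\bar V=aW[\bar\Om]$ and $\bar S=S[\bar\Om]$, so that $\bar V\bar\Om_X=\bar S\bar\Om$. The next lemma is proved in Appendix \ref{app:prof}.

\begin{lemma}\label{lem:prof}
The steady state of Theorem \ref{thm:exist} has the following properties.
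\begin{enumerate}
\item The flow is out-going: $\bar V\in C^1[-1,1]$, $\bar V>0$ on $(0,1)$, and $\bar V(0)=\bar V(1)=0$. Moreover, $\bar S\in C[-1,1]$ and
\[
\bar S(0)=\bar V_X(0)>0,\qquad \bar V_X(1)<0,\qquad \bar S(1)=p(1)\bar V_X(1).
\]
\item $\bar\Om\in C^\infty(-1,1)\cap H^1(\R)$, $\bar U_{XX}\in L^2(\R)$, and $(1-X^2)\bar\Om_{XX}\in L^2(-1,1)$. Moreover, $(1-X)\bar\Om_X^2\to0$ as $X\to1^-$.
\end{enumerate}
\end{lemma}

In particular, $\bar\Om$ is a monotone profile.

\section{Finite-codimensional stability analysis}\label{sec:stab}

Throughout this section $1<a<3/2$, and $\bar\Om$ is the steady state of Theorem \ref{thm:exist}. All perturbations are odd and supported in $[-1,1]$. Set
\[
H_0g:=Hg-Hg(0),\qquad Jg(X):=\int_0^XH_0g .
\]
Then $W[g]=Jg-X\,Jg(1)$ and $S[g]=H_0g-a\,Jg(1)$. The perturbation $g=\Om-\bar\Om$ solves
\begin{equation}\label{pert}
g_\tau=\cL g+\cN(g),\qquad \cN(g)=-aW[g]g_X+S[g]g,
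\end{equation}
where
\begin{gather*}
\cL g=-\bar Vg_X+\bar Sg+\cP g+\mathcal Kg,\\
\cP g=\bar\Om H_0g,\qquad \mathcal Kg=-a\bar\Om_XJg+a\,Jg(1)\,(X\bar\Om_X-\bar\Om).
\end{gather*}

\subsection{Choice of singular weights}
For $\kappa>0$, let $\varphi=X^{-4}e^{-\kappa X^2}$ and $\psi=X^2\varphi$. Define
\begin{align*}
d_0&:=\bar S+\frac{(\bar V\varphi)_X}{2\varphi}=\bar S+\frac{\bar V_X}2-\frac{2\bar V}X-\kappa X\bar V,\\
d_1&:=\bar S-\bar V_X+\frac{(\bar V\psi)_X}{2\psi}=\bar S-\frac{\bar V_X}2-\frac{\bar V}X-\kappa X\bar V.
\end{align*}

\begin{lemma}\label{lem:weight}
There are $\kappa,\eta_0>0$ such that $d_0\le-\eta_0$ and $d_1\le-\eta_0$ on $[-1,1]$.
\end{lemma}

\begin{proof}
Both functions are even and continuous. By Lemma \ref{lem:prof}, they equal $-\bar V_X(0)/2$ at $X=0$, and they equal $(p(1)\pm\frac12)\bar V_X(1)$ at $X=1$. These values are negative, since $p(1)>\frac12$. So with $\kappa=0$ both functions are negative near $0$ and $1$. On the remaining compact subset of $(0,1)$, the function $X\bar V$ is bounded below by a positive constant. Any large $\kappa$ therefore works.
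\end{proof}

Fix such $\kappa$ and $\eta_0$. Let $\cX_0$ be the Hilbert space of odd functions that vanish outside $[-1,1]$ and satisfy $\|g\|_0^2:=\int g^2\varphi<\infty$. Let
\[
\cX_1:=\{g\in\cX_0\cap H^1(\R):Xg_X\in\cX_0\},\qquad \|g\|_1^2:=\|g\|_0^2+\|Xg_X\|_0^2 .
\]
The space $\cX_c$ of odd smooth functions with compact support in $\{0<|X|<1\}$ is dense in both spaces, by cutoff and mollification.

Lemma \ref{lem:hilbert} and Hardy's inequality give
\begin{equation}\label{est0}
\|H_0g/X^2\|_{L^2(\R)}+\|Jg/X^2\|_{H^1(-1,1)}\lesssim\|g\|_0 .
\end{equation}
Next, the functions $v=g/X$ and $v=H_0g/X=H(g/X)$ satisfy $\|v\|_{L^2}\lesssim\|g\|_0$ and $\|v_X\|_{L^2}\lesssim\|g\|_1$. Since $W[g]$ vanishes at $0$ and $\pm1$, the inequality $\|v\|_{L^\infty}^2\le2\|v\|_{L^2}\|v_X\|_{L^2}$ shows that, on $(-1,1)$,
\begin{equation}\label{est1}
\Big|\frac gX\Big|+\Big|\frac{H_0g}X\Big|+|S[g]|+|W[g]_X|+\frac{|W[g]|}{|X|(1-X^2)}\lesssim\|g\|_0^{1/2}\|g\|_1^{1/2}.
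\end{equation}

\subsection{Linear stability estimates via semigroups}
By \eqref{est0}, $\cP$ is bounded on $\cX_0$. Let $\cP_{\rm sym}$ and $\cP_{\rm skew}$ denote its symmetric and skew-symmetric parts.

\begin{lemma}\label{lem:compact}
The operators $\cP_{\rm sym}$ and $\mathcal K$ are compact on $\cX_0$.
\end{lemma}

\begin{proof}
Let $\rho=e^{-\kappa X^2/2}$. By Lemma \ref{lem:hilbert}, the isometry $g\mapsto v=\sqrt\varphi\,g$ turns $\cP$ into the map $v\mapsto\bar\Om\rho H(v/\rho)$ on odd functions in $L^2(-1,1)$. Its symmetric part has the kernel
\[
\frac{(\bar\Om\rho^2)(X)-(\bar\Om\rho^2)(Y)}{2\pi\rho(X)\rho(Y)(X-Y)} .
\]
This is $O(|X-Y|^{-1/2})$ because $\bar\Om\in H^1$, and a weakly singular kernel on a bounded interval defines a compact operator.

By \eqref{est0}, the map $g\mapsto Jg/X^2$ is compact from $\cX_0$ to $C[-1,1]$. Since $\bar\Om_X\in L^2$, the first term of $\mathcal K$ is compact. The second term has rank one. It is bounded because $X\bar\Om_X-\bar\Om$ lies in $L^2$ and is $O(X^3)$ at the origin.
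\end{proof}

The flow of $\bar V$ consists of $C^1$ diffeomorphisms of $[-1,1]$ that fix $0$ and $\pm1$. Composition with this flow is a strongly continuous group on $\cX_0$ with generator $-\bar V\partial_X$. The odd $C^1$ functions with compact support in $\{0<|X|<1\}$ form a dense invariant subspace, and hence a core. The domain contains $\cX_1$, since $|\bar V|\lesssim|X|$.

The bounded perturbation $\cL_{\rm stb}:=-\bar V\partial_X+\bar S+\cP_{\rm skew}$ satisfies, on the core,
\[
\la\cL_{\rm stb}g,g\ra_0=\int d_0g^2\varphi\le-\eta_0\|g\|_0^2 .
\]
Hence $\|e^{\tau\cL_{\rm stb}}\|\le e^{-\eta_0\tau}$. By Lemma \ref{lem:compact}, $\cL-\cL_{\rm stb}$ is compact. We can therefore apply the following standard result to the complexified operators.

\begin{proposition}[{\cite[IV.2.11, IV.2.12 and V.3.1]{EN}}]\label{prop:EN}
Let $\cL$ be a compact perturbation of the generator of a strongly continuous semigroup with norm at most $e^{-\eta_0\tau}$, and let $\eta<\eta_0$. Then the spectrum of $\cL$ in $\{\operatorname{Re}z\ge-\eta\}$ is finite, its Riesz projection $\Pi$ has finite rank, and $\|e^{\tau\cL}(1-\Pi)\|\lesssim e^{-\eta\tau}$.
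\end{proposition}

Fix $\eta\in(0,\eta_0/2)$ such that $\cL$ has no spectrum on the line $\operatorname{Re}z=-\eta$. Since $\cL$ is real, so is $\Pi$. Put $\cE:=\Pi\cX_0$. The eigenvalues of $\cL|_\cE$ have real parts greater than $-\eta$. Thus the inner product $\la h,h'\ra_*:=\int_0^\infty\la e^{-\tau(\cL+\eta)}h,e^{-\tau(\cL+\eta)}h'\ra_0\dd\tau$ on $\cE$ is well defined, and for some $\epsilon_0>0$,
\begin{equation}\label{star}
\la(\cL+\eta)h,h\ra_*=\tfrac12\|h\|_0^2\ge\epsilon_0|h|_*^2 .
\end{equation}
The subspace $\Pi\cX_c$ is dense in the finite-dimensional space $\cE$, so it equals $\cE$. We fix a linear map $\mathcal C:\cE\to\cX_c$ with $\Pi\mathcal Ch=h$.

\subsection{Nonlinear finite-codimensional stability}
By a smooth datum we mean an odd function in $C^\infty(\R)$, supported in $[-1,1]$, with slope $-1$ at the origin. These properties are preserved by \eqref{resc}.

\begin{lemma}\label{lem:energy}
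Let $\Om$ solve \eqref{resc} with a smooth datum, and let $g=\Om-\bar\Om$. Then $\|\cN(g)\|_0\lesssim\|g\|_1^2$ and
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm d\tau}\|g\|_1^2\le-\eta_0\|g\|_1^2+C\|g\|_0^2+C\|g\|_1^3 .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\cN(g)$ follows from \eqref{est1}. Since $\cL-\cL_{\rm stb}$ is bounded, it gives $\la g_\tau,g\ra_0\le C\|g\|_0^2+C\|g\|_1^3$.

It remains to estimate $\int g_{\tau X}\,g_X\psi$. We have $g\in C^1_\tau\cX_1$, and $g$ is smooth on $(-1,1)$ with $g_X=O(X^2)$ at the origin. By Lemma \ref{lem:prof}(2), the integrals below converge and the integrations by parts produce no boundary terms. Using $S[g]-aW[g]_X=(1-a)H_0g$, we compute on $(-1,1)$
\begin{align*}
(\cL g)_X&=-\bar Vg_{XX}+(\bar S-\bar V_X)g_X+\bar\Om Hg_X+\mathcal Rg,\\
\mathcal Rg&:=\bar U_{XX}g+(1-a)\bar\Om_XH_0g-a\bar\Om_{XX}W[g],\\
\cN(g)_X&=-aW[g]g_{XX}+(1-a)(H_0g)g_X+gHg_X .
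\end{align*}

The first two terms of $(\cL g)_X$ contribute $\int d_1g_X^2\psi\le-\eta_0\|Xg_X\|_0^2$.

Lemma \ref{lem:hilbert} gives $XHg_X=H_0(Xg_X)$. So the third term contributes $\la\cP_{\rm sym}(Xg_X),Xg_X\ra_0$. By Lemmas \ref{lem:compact} and \ref{lem:ehrling}, this is at most $\epsilon\|g\|_1^2+C_\epsilon\|g\|_0^2$ for any $\epsilon>0$.

The functions $\bar U_{XX}$, $\bar\Om_X$ and $(1-X^2)\bar\Om_{XX}$ lie in $L^2$. Hence \eqref{est1} gives $\|\mathcal Rg/X\|_{L^2}\lesssim\|g\|_0^{1/2}\|g\|_1^{1/2}$, and $\mathcal Rg$ also contributes at most $\epsilon\|g\|_1^2+C_\epsilon\|g\|_0^2$.

Finally, the first term of $\cN(g)_X$ contributes $\frac a2\int(W[g]\psi)_Xg_X^2$. By \eqref{est1} and $\|Hg_X\|_{L^2}\lesssim\|g\|_1$, this and the other two nonlinear terms are $O(\|g\|_1^3)$. Choosing $\epsilon=\eta_0/4$ gives \eqref{energy}.
\end{proof}

\begin{theorem}\label{thm:shoot}
There are $\delta_0,\Lambda>0$ with the following property. Let $0<\delta\le\delta_0$, and let $\Om_*$ be a smooth datum with $\|\Om_*-\bar\Om\|_1\le\delta$. Then there is $h\in\cE$ with $|h|_*\le\delta$ such that the solution of \eqref{resc} with datum
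\begin{equation}\label{datum}
\Om_0=\Om_*+\mathcal C\big(h-\Pi(\Om_*-\bar\Om)\big)
\end{equation}
exists for all $\tau\ge0$ and satisfies $\|\Om(\tau)-\bar\Om\|_1\le\Lambda\delta e^{-\eta\tau}$.
\end{theorem}

\begin{proof}
Constants $C$ in this proof do not depend on $\Lambda$ or $\delta$. For $|h|_*\le\delta$, we have $\Pi g(0)=h$ and $\|g(0)\|_1\le C\delta$. Let $[0,\tau_*(h)]$, or $[0,\tau_*(h))$, be the maximal interval on which the solution exists and $|\Pi g|_*\le\delta e^{-\eta\tau}$.

Suppose that $\|g\|_1\le\Lambda\delta e^{-\eta\tau}$ on an initial part of this interval. Duhamel's formula for $(1-\Pi)g$, Proposition \ref{prop:EN} and Lemma \ref{lem:energy} give
\[
\|g\|_0\le C(1+\Lambda^2\delta)\,\delta e^{-\eta\tau}.
\]
Since $2\eta<\eta_0$, \eqref{energy} then gives
\[
\|g\|_1^2\le C\big((1+\Lambda^2\delta)^2+\Lambda^3\delta\big)\delta^2e^{-2\eta\tau}.
\]
For $\Lambda$ large and then $\delta_0$ small, the right side is at most $\frac14\Lambda^2\delta^2e^{-2\eta\tau}$. By continuity, the bound $\|g\|_1\le\Lambda\delta e^{-\eta\tau}$ holds up to $\tau_*(h)$. It therefore suffices to find $h$ with $\tau_*(h)=\infty$.

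If $\tau_*(h)<\infty$, the solution continues past $\tau_*$, and $e^{\eta\tau}|\Pi g|_*=\delta$ at $\tau_*$. This is impossible if $\cE=\{0\}$. In general, whenever this equality holds with $\tau\le\tau_*$, \eqref{star} gives
\[
\frac12\frac{\mathrm d}{\mathrm d\tau}\big(e^{2\eta\tau}|\Pi g|_*^2\big)\ge\epsilon_0\delta^2-C\Lambda^2\delta^3>0,
\]
after decreasing $\delta_0$. Suppose that $\tau_*(h)$ is finite for every $h$. By this transversality, $\tau_*$ is continuous in $h$ and vanishes when $|h|_*=\delta$. Then $h\mapsto e^{\eta\tau_*}\Pi g(\tau_*)$ retracts the ball $\{|h|_*\le\delta\}$ continuously onto its boundary, contrary to Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $a\le1$ is \cite[Theorem 1.1]{HL}. Let $1<a<3/2$. Choose an even $\chi_\epsilon\in C_c^\infty(-1,1)$ that is nonincreasing in $|X|$, equals $1$ for $|X|\le1-\epsilon$, and satisfies $|\chi_\epsilon'|\le2/\epsilon$. Then $\Om_*=\chi_\epsilon\bar\Om$ is a smooth datum. Since $\bar\Om\in H^1(\R)$ vanishes at $\pm1$, Hardy's inequality gives $\delta:=\|\Om_*-\bar\Om\|_1\to0$ as $\epsilon\to0$. For small $\epsilon$, apply Theorem \ref{thm:shoot} and take $\om_0=\Om_0$.

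The correction in \eqref{datum} is $O(\delta)$ in $C^1$ and is supported in a fixed compact subset of $\{0<|X|<1\}$. On that set $\chi_\epsilon=1$ for small $\epsilon$, and $\bar f'$ is negative and bounded away from zero. Hence $-\om_0/x$ is nonincreasing on $(0,\infty)$ for small $\epsilon$.

By \eqref{norm}, $|c_l-\bar c_l|+|c_\om-\bar c_\om|\lesssim e^{-\eta\tau}$. So $C_\om e^{-\bar c_\om\tau}$ and $C_le^{-\bar c_l\tau}$ have positive limits. Since $\bar c_\om<0$, the time $T=\int_0^\infty C_\om\dd\tau$ is finite and $(T-t)/C_\om\to1/|\bar c_\om|$. With $\gamma=-\bar c_l/\bar c_\om\le-a/(3-2a)$, the quantity $C_l(T-t)^\gamma$ tends to some $\beta>0$. Therefore
\[
(T-t)\,\om\big((T-t)^\gamma X,t\big)\longrightarrow|\bar c_\om|^{-1}\bar\Om(\beta X)\qquad\text{in }H^1(\R)\text{ as }t\to T .\qedhere
\]
\end{proof}

\section{Nonexistence of monotone blowup profiles for $a\ge3/2$}\label{sec:non}

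We first place an arbitrary monotone profile in the setting of Section \ref{sec:profiles}. The following lemma is proved in Appendix \ref{app:prof}.

\begin{lemma}\label{lem:reduce}
Let $a>1$. After rescaling, every monotone profile with $c_\om<0$ has the form $-Xf(X^2)$ with $f$ admissible and $p\in C(0,1)$. It satisfies \eqref{rates}, and \eqref{steady} holds for all $s\in(0,1)$.
\end{lemma}

The idea is to evaluate \eqref{steady} near the infimum and near the supremum of $p$. A negative $c_\om$ forces $\inf p<N-\frac12$. The first evaluation shows that $\sup p$ must then exceed $\frac12$ by a definite amount, and the second shows that it cannot.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Existence follows from \cite[Theorem 2.1]{HQWW} for $a\le1$, and from Theorem \ref{thm:exist} and Lemma \ref{lem:prof} for $1<a<3/2$.

Let $a\ge3/2$, so that $N\le1$ and $b\ge\frac14$. Suppose that a monotone profile with $c_\om<0$ exists, and apply Lemma \ref{lem:reduce}. Define
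\[
\mu:=\tfrac12+\inf p,\qquad \xi:=\big(\sup p-\tfrac12\big)_+,\qquad d:=1-\frac\mu N,\qquad m:=2\mu+1 .
\]
By \eqref{n}, $\mu E\le D\le(1+\xi)E$. By \eqref{rates}, $I[NE-D]>0$. Hence
\begin{equation}\label{range}
\tfrac12\le\mu<N\le1,\qquad 0<d\le1-\mu\le\tfrac12,\qquad 2\le m<3 .
\end{equation}
From \eqref{id1} and the definition of $Z$, we also have
\begin{gather}
Z=3G_1[E]+G_2[E]+2G_2[D],\qquad M[E]\le Z-2G_1[E],\label{Z1}\\
\Big(2+\frac1{1+\xi}\Big)K[D]\le Z\le\frac m\mu K[D].\label{Z2}
\end{gather}

\emph{Step 1: a lower bound for $\xi$.} We claim that
\begin{equation}\label{step1}
\xi\ge\frac{2\mu d}{1-d}=\frac{(m-1)d}{1-d}.
\end{equation}
Let $\theta:=b(1+\xi-N)\ge0$. If $1-\mu\le2\theta$, then $1+\xi\ge N(3-2\mu)$. Since $N=\mu/(1-d)$ and $1-\mu\ge d$,
\[
\xi\ge\frac{(1-\mu)(2\mu-1)+d}{1-d}\ge\frac{2\mu d}{1-d}.
\]

Now assume that $1-\mu>2\theta$, and fix $s\in(0,1)$. By \eqref{split}, at least one of $K[NE-D]$ and $M[NE-D]$ is positive.

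If $K[NE-D]>0$, then $aK[D]\le Z/2$ by \eqref{id3}. By \eqref{id2} and \eqref{Z1},
\begin{align*}
G[D]-bM[D]&\ge\tfrac14Z-(1-\mu)G_1[E]-\theta M[E]\\
&\ge\big(\tfrac14-\theta\big)Z-(1-\mu-2\theta)G_1[E]\ge\Big(\frac14-\frac{1-\mu+\theta}3\Big)Z>0 .
\end{align*}
So \eqref{steady} gives $p(s)\ge\frac12-\frac23(1-\mu+\theta)$. This constant is strictly larger than $\mu-\frac12=\inf p$.

Hence $M[NE-D]>0$ whenever $p(s)$ is close enough to $\inf p$. At such points \eqref{id2} and \eqref{Z1} give
\[
G[D]-bM[D]\ge\tfrac14Z-(1-\mu)G_1[E]\ge\frac{4\mu-1}{12}Z .
\]
Using \eqref{steady} and \eqref{Z2}, and letting $p(s)\to\inf p$, we obtain
\[
12a\big(\mu-\tfrac12\big)\ge(4\mu-1)\Big(2+\frac1{1+\xi}\Big).
\]
Substituting $a=1+(1-d)/(2\mu)$, this becomes
\[
\frac{4\mu-1}{1+\xi}\le4\mu-1-\frac{3(1-\mu)+3(2\mu-1)d}\mu\le4\mu-1-6d .
\]
Since $4\mu-1\le3$, we get $\xi/(1+\xi)\ge2d$. Thus $\xi\ge2d/(1-d)$, which implies \eqref{step1}. In particular $\xi>0$, so $\sup p=\frac12+\xi$.

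\emph{Step 2: an upper bound for $\xi$.} Since $b(N-\mu)=d/4$, identity \eqref{id2} reads
\[
G[D]-bM[D]=\tfrac14Z+Q+\tfrac d4M[E],\qquad Q:=G_1[D-E]-bM[D-\mu E].
\]
Suppose that, for some $\sigma\in[\frac12,1]$ and all $s\in(0,1)$,
\begin{equation}\label{Q}
Q\le\sigma\xi\big(G_1[E]+\tfrac23G_2[E]\big).
\end{equation}
Write $G_2[D]=\nu G_2[E]$, with $\frac12\le\nu\le1+\xi$. By \eqref{id1},
\[
Z=3G_1[E]+(2\nu+1)G_2[E],\qquad M[E]=G_1[E]+(2\nu-1)G_2[E].
\]
Therefore
\[
\Big(\frac{\sigma\xi}3+\frac d{12}\Big)Z-Q-\frac d4M[E]\ge\frac13\big(\sigma\xi(2\nu-1)-d(\nu-1)\big)G_2[E]\ge0 .
\]
The last inequality is clear for $\nu\le1$. For $\nu>1$ it follows from $d(\nu-1)\le d\xi\le\sigma\xi$.

On the other hand, \eqref{steady} and \eqref{Z2} give
\[
G[D]-bM[D]\ge p(s)\,\frac{a\mu}m\,Z=p(s)\Big(\frac12-\frac d{2m}\Big)Z .
\]
Combining the two estimates and letting $p(s)\to\frac12+\xi$, we find
\begin{equation}\label{step2}
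\xi\Big(\frac12-\frac\sigma3-\frac d{2m}\Big)\le\frac d{4m}+\frac d{12}.
\end{equation}
Inequality \eqref{Q} holds trivially with $\sigma=1$. In that case \eqref{step2} and \eqref{range} give $\xi\le5d$.

\emph{Step 3: \eqref{Q} holds with $\sigma=4/5$.} Since $D-\mu E\ge0$ and $(1-s)/R^2\le1$ for $z<s$,
\[
Q\le\int_0^1\frac{(1-s)E}{R^2}\Big[(n-1)(1-r^2)-2b(n-\mu)r^2\Big]\dd r .
\]
The bracket is affine in $n\in[\mu,1+\xi]$ and is nonpositive at $n=\mu$. We have $2b\ge\frac12$ and $1-\mu\ge d\ge\xi/5$. So at $n=1+\xi$ the bracket is at most $\xi(1-\frac85r^2)$. For every $n$ in this range, it is therefore at most $\xi(1-\frac{25}{16}r^2)_+$.

Write $E/R^2=B(r)/R^3$ with $B=A/R$. Since $D\ge E/2$, the function $A/R$ is nonincreasing in $z$, so $B$ is nondecreasing in $r$. Replacing $r$ by $4r/5$, we get
\[
Q\le\frac45\,\xi\int_0^1\frac{(1-s)B(r)(1-r^2)}{\big(1-s+\frac{16}{25}sr^2\big)^{3/2}}\dd r .
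\]
For $w=sr^2/(1-s)$, Bernoulli's inequality gives
\[
(1+w)^{3/2}\le\big(1+\tfrac35w\big)^{5/2}\le\big(1+\tfrac{16}{25}w\big)^{3/2}\big(1+\tfrac23w\big).
\]
Hence
\[
Q\le\frac45\,\xi\int_0^1\frac{B(r)}{R^3}(1-r^2)\big(1-s+\tfrac23sr^2\big)\dd r=\frac45\,\xi\big(G_1[E]+\tfrac23G_2[E]\big).
\]

\emph{Step 4: contradiction.} With $\sigma=4/5$, \eqref{step2} reads $\xi(14m-30d)\le d(15+5m)$. Since $14m-30d>0$, \eqref{step1} yields
\[
F(d):=(m-1)(14m-30d)-(1-d)(15+5m)\le0 .
\]
For fixed $m$ the function $F$ is affine, and $0<d\le(3-m)/2$ by \eqref{range}. However, $m\ge2$ gives
\[
F(0)=14m^2-19m-15>0,\qquad F\Big(\frac{3-m}2\Big)=\frac{(m-1)(53m-105)}2>0 .
\]
This is a contradiction.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{app:aux}

The next two facts are standard; compare \cite[Appendix A]{HL}.

\begin{lemma}\label{lem:hilbert}
If $g\in\cX_0$, then $H_0g=XH(g/X)=X^2H(g/X^2)$.
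\end{lemma}

\begin{proof}
The first equality follows from $\frac1{X-Y}+\frac1Y=\frac X{Y(X-Y)}$. Applying the same identity to $g/X$ gives the second, because $g/X^2$ is odd and integrable.
\end{proof}

\begin{lemma}\label{lem:ehrling}
Let $\mathcal A:\cX_1\to\cX_0$ be compact. For every $\epsilon>0$ there is $C_\epsilon$ such that $\|\mathcal Ag\|_0\le\epsilon\|g\|_1+C_\epsilon\|g\|_0$.
\end{lemma}

\begin{proof}
Otherwise there are $g_j$ with $\|g_j\|_1=1$ and $\|\mathcal Ag_j\|_0>\epsilon+j\|g_j\|_0$. Then $g_j\to0$ in $\cX_0$, and hence weakly in $\cX_1$. Compactness gives $\mathcal Ag_j\to0$, a contradiction.
\end{proof}

\section{Proofs of the profile properties}\label{app:prof}

We use that, for absolutely continuous $f$ with $f(1)=0$,
\begin{equation}\label{Dabel}
D(z)=-\frac1\pi\int_z^1\frac{f'(s)}{\sqrt{s-z}}\dd s .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:prof}]
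Let $k(s)=K[D]$. The proof of Theorem \ref{thm:exist} shows that $q\in C^1[0,1]$ and that $k$ is continuous and positive on $[0,1]$. Part (1) follows from
\[
\bar V=aX\big(q(s)-q(1)\big)=aX(1-s)k,\qquad \bar S=\bar V\bar\Om_X/\bar\Om=ak\,(1-s-2sp).
\]

For part (2), suppose that $\bar f'\in C^\alpha_{\rm loc}[0,1)$ for some $\alpha\ge0$. This holds for $\alpha=0$. The Abel integral \eqref{Dabel} raises local H\"older regularity by any amount less than $\frac12$, so $D\in C^{\alpha+1/4}_{\rm loc}[0,1)$. The functions $G[D]$, $M[D]$ and $k$ inherit this regularity. By \eqref{steady}, so do $p$ and $\bar f'=-p\bar f/(1-s)$. By induction, $\bar\Om\in C^\infty(-1,1)$.

Since $p$ is continuous and $p(1)>\frac12$, we have $|\bar f'|\lesssim(1-s)^{-1/2+\epsilon}$ for some $\epsilon>0$. Thus $\bar\Om\in H^1(\R)$ and $(1-X)\bar\Om_X^2\to0$, and $\bar U_{XX}=H\bar\Om_X\in L^2(\R)$. Differentiating the steady state equation gives
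\[
\bar V\bar\Om_{XX}=\bar U_{XX}\bar\Om+(\bar S-\bar V_X)\bar\Om_X\in L^2(-1,1).
\]
This proves the remaining claim, since $\bar V$ has simple zeros at $\pm1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
The Hilbert transform is bounded on $L^{\ell_1}$ and $L^{\ell_2}$. So $\Om$ and $U_X$ are H\"older continuous with some exponent $\alpha\in(0,1)$, and they vanish at infinity. The function $f(X^2):=-\Om/X$ is nonnegative and nonincreasing, with $0<f(0+)<\infty$.

The first formula in \eqref{q} holds for this $f$ and all $s>0$, by the same proof. Here $A$ is continuous and nonincreasing, with $A(z)<A(0)$ for $z>0$. Hence $q$ is strictly decreasing, and it tends to zero because $U_X$ does. Put $V=c_lX+aU=X(c_l+aq)$.

If $V<0$ on a half-line $(L,\infty)$, then $\Om=0$ there. Indeed, $\Om_X=V^{-1}(c_\om+U_X)\Om$ on this half-line, and the coefficient is continuous and is positive for large $X$. So a nonzero solution cannot tend to zero.

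Since $\Om\ne0$, it follows that $V_X(0)>0$. As $X\to0$, the ratio $X\Om_X/\Om$ tends to $(c_\om+U_X(0))/V_X(0)$. This limit must be $1$, because $0<f(0+)<\infty$. Thus $c_l=c_\om-(a-1)q(0)<0$, and $V$ has exactly one positive zero. Rescale so that this zero is $X=1$ and $f(0+)=1$. Then \eqref{norm} holds, $\Om=0$ on $[1,\infty)$, and $\Om<0$ on $(0,1)$ by uniqueness for the linear ODE.

Set $p=-(1-s)f'/f\ge0$ and $k=(q-q(1))/(1-s)$. On $(0,1)$ the profile equation reads
\begin{equation}\label{pq}
a\,k\,p=-q'-b\,\frac{q(0)-q}s ,
\end{equation}
so $p$ is continuous there. It remains to show that $p$ is bounded. We have $2sq'=U_X-q$, so $q\in C^1(0,1]$. Moreover,
\[
2k(1)=q(1)-U_X(1)>0,\qquad\text{because}\quad U_X(1)=\frac2\pi\int_0^1\frac{Y\Om(Y)}{1-Y^2}\dd Y<0 .
\]
So $k$ is bounded below by a positive constant on $[0,1]$, and $p$ is bounded near $s=1$.

Near $s=0$, the H\"older continuity of $U_X$ and \eqref{pq} give $|f'|\lesssim s^{\alpha/2-1}$. By \eqref{Dabel}, $D(z)\lesssim z^{(\alpha-1)/2}$. By \eqref{q} and \eqref{pq}, the same bound holds for $|q'|$, $p$ and $|f'|$. A second application of \eqref{Dabel} shows that $D$ is bounded near $0$, and hence so is $p$. Thus $f$ is admissible. Finally, \eqref{pq} is \eqref{steady}, and \eqref{norm} gives \eqref{rates}.
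\end{proof}

\end{document}
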